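\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}

\title[Positivity of dual Macdonald Littlewood-Richardson coefficients]
{Positivity of dual Macdonald Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macdonald Littlewood-Richardson coefficients linearize the product $P_\lambda(x)P_\mu(x)$. Their duals linearize the product $P_\lambda(a)P_\lambda(b)$. We prove that the dual coefficients in $n$ variables are strictly positive on the compact torus for every $q\in(-1,1)$, provided that $0<t\le n^{-88/n}$. So Macdonald polynomials have a positive product formula in all large ranks for each $t<1$, and in every rank for all small $t$, uniformly in $q$. This is the dual counterpart of the positivity conjectures of Stanley and Matveev. Those conjectures themselves are not proved here.
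\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Macdonald polynomials}
Throughout, $n\ge2$, $-1<q<1$ and $0<t<1$. We write $P_\lambda=P_\lambda(x_1,\dots,x_n;q,t)$ for the Macdonald polynomials, \cite[Chapter VI]{Mac95}. The Macdonald Littlewood-Richardson coefficients are defined by $P_\lambda P_\mu=\sum_\nu c^\nu_{\lambda\mu}(q,t)P_\nu$.

Let $\Lambda$ be the set of partitions $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_n=0$. For $1\le r\le n-1$ and $\lambda\in\Lambda$ put
\begin{gather*}
\omega_r=(1^r,0^{n-r}),\qquad d_r=r(n-r),\qquad r_*=\min(r,n-r),\\
m_r(\lambda)=\lambda_r-\lambda_{r+1},\qquad d(\lambda)=\sum_r d_r\,m_r(\lambda),\qquad
\lambda^*=(\lambda_1-\lambda_n,\lambda_1-\lambda_{n-1},\dots,0).
\end{gather*}
As usual, $e_r$ is the $r$-th elementary symmetric polynomial and $(u;q)_m=\prod_{k=0}^{m-1}(1-uq^k)$.

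\subsubsection{Norms and principal specialization}
Let $\TT=\{x\in\mathbb C^n: |x_i|=1,\ x_1\cdots x_n=1\}$. Let $\mm$ be the probability measure on $\TT$ whose density with respect to Haar measure is proportional to
\[
\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}.
\]
Set $\tau=(t^{(1-n)/2},t^{(3-n)/2},\dots,t^{(n-1)/2})$.

\begin{proposition}[{\cite[VI.(6.11) and VI.9, Example 1]{Mac95}}]\label{prop:norm}
The polynomials $P_\lambda$, $\lambda\in\Lambda$, are orthogonal in $L^2(\mm)$. With $d=j-i$ and $m=\lambda_i-\lambda_j$ inside each product,
\[
h_\lambda:=\int_\TT|P_\lambda|^2\,d\mm=\prod_{i<j}\frac{(t^{d+1};q)_m\,(qt^{d-1};q)_m}{(t^{d};q)_m\,(qt^{d};q)_m},
\qquad
P_\lambda(\tau)=t^{-d(\lambda)/2}\prod_{i<j}\frac{(t^{d+1};q)_m}{(t^{d};q)_m}.
\]
\end{proposition}

We will also use that $\overline{P_\lambda(x)}=P_\lambda(x^{-1})=P_{\lambda^*}(x)$ for $x\in\TT$.

\subsubsection{Stanley's conjectures}
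Conjecture 8.5 of \cite{St89} says that a Jack Littlewood-Richardson coefficient is a product of hook lengths whenever the classical coefficient is $1$. Naqvi \cite{N16} proved it for partitions with at most three rows. Matveev and Wei \cite{MW23} proved it, together with its Macdonald version, when the Kostka number $K_{\mu,\nu-\lambda}$ is $1$. Complete proofs have now been announced by Mickler \cite{Mic26} and by Safonkin \cite{Saf26}.

What remains is positivity. Conjecture 8.3 of \cite{St89} implies that the Jack coefficients are nonnegative for all $\alpha>0$. Matveev \cite{Mat19} suggested that $c^\nu_{\lambda\mu}(q,t)\ge0$ for $0\le q,t<1$; see also \cite{GM20}. This is classical for $q=t$, and it holds for $q=0$ by \cite{Ra06}, \cite{Sc06}. The general formula of Yip \cite{Y12} has terms of both signs.

\subsubsection{Product formulas}
The function $P_\lambda(x)/P_\lambda(\tau)$ has two arguments, and one can multiply with either of them held fixed. Fixing $x$ gives the coefficients $c^\nu_{\lambda\mu}(q,t)$. Fixing $\lambda$ leads to a \emph{product formula}
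\begin{equation}\label{eq:productgeneral}
\frac{P_\lambda(a)}{P_\lambda(\tau)}\cdot\frac{P_\lambda(b)}{P_\lambda(\tau)}=\int\frac{P_\lambda(x)}{P_\lambda(\tau)}\,d\sigma_{a,b}(x)\qquad\text{for all }\lambda,
\end{equation}
and the question is whether $\sigma_{a,b}$ is a positive measure. At the points $a_i=q^{\lambda_i}t^{n-i}$ this is exactly Matveev's question, see section \ref{sec:connection}. In the Jack and Bessel limits it is the question of whether random matrices can be multiplied and added at general $\beta$, \cite{Ro03}, \cite{GM20}.

This paper treats $a,b\in\TT$. For $n=2$ the measure is explicit and positive, by Rahman and Verma \cite{RV86}. For $n\ge3$ the published positive cases we know of are those in which the $P_\lambda$ are spherical functions, such as $q=0$ with $1/t$ a prime power, or the Jack limits $\alpha=\frac12,1,2$. They form a set of parameters of measure zero.

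\subsection{Results}

\subsubsection{The dual coefficients}
For $a,b,x\in\TT$ define
\begin{equation}\label{eq:K}
\mathcal K(a,b,x)=\sum_{\lambda\in\Lambda}\frac{P_\lambda(a)P_\lambda(b)P_\lambda(x)}{h_\lambda\,P_\lambda(\tau)}.
\end{equation}
By orthogonality, $\mathcal K(a,b,\bar x)$ is the only candidate for the density of $\sigma_{a,b}$ with respect to $\mm$. We call its values the \emph{dual Macdonald Littlewood-Richardson coefficients}. Up to an explicit factor, \eqref{eq:K} is the series proposed in \cite{GRRY13} for the Macdonald index of the theory $T_n$.

\subsubsection{Positivity}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Suppose that $t^n\le n^{-88}$. Then for every $q\in(-1,1)$ the series \eqref{eq:K} converges uniformly on $\TT^3$, and
\[
\mathcal K(a,b,x)>0\qquad\text{for all }a,b,x\in\TT.
\]
The product formula \eqref{eq:productgeneral} holds with the probability measure $d\sigma_{a,b}(x)=\mathcal K(a,b,\bar x)\,d\mm(x)$. Moreover,
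\begin{equation}\label{eq:logbound}
|\log\mathcal K(a,b,x)|\le\frac{128\,n^{11}\,t^{n/4}}{1-|q|}.
\end{equation}
\end{theorem}

The numbers $n^{-88/n}$ tend to $1$, and the least of them is $3^{-88/3}>10^{-14}$. This gives the next corollary. We have not tried to optimize the constants.

\begin{corollary}
\begin{enumerate}[(1)]
\item For each $t\in(0,1)$ there is $n_0(t)$ such that the product formula is positive for all $n\ge n_0(t)$ and all $q\in(-1,1)$.
\item If $0<t\le10^{-14}$, the product formula is positive for all $n\ge2$ and all $q\in(-1,1)$.
\end{enumerate}
\end{corollary}

In rank $n$, the only parameters left undecided are those with $1-t=O(n^{-1}\log n)$.

\subsubsection{A zero-free region}
Theorem \ref{thm:main} follows from a statement about arbitrary complex points. Take $a^{(1)},a^{(2)},a^{(3)}\in(\mathbb C^*)^n$. For $y\in\mathbb C^{n-1}$ write $y^\lambda=\prod_ry_r^{m_r(\lambda)}$, and set
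\begin{equation}\label{eq:Z}
Z(y)=\sum_{\lambda\in\Lambda}y^\lambda\,t^{-d(\lambda)/2}\,\frac{P_\lambda(a^{(1)})P_\lambda(a^{(2)})P_\lambda(a^{(3)})}{h_\lambda\,P_\lambda(\tau)},
\qquad
B_r=\prod_{k=1}^3e_r\big(|a^{(k)}|\big).
\end{equation}
Here $|a|=(|a_1|,\dots,|a_n|)$. The series \eqref{eq:K} is the value of $Z$ at $y_r=t^{d_r/2}$.

\begin{theorem}\label{thm:zerofree}
Suppose that $t\le1-1/n$ and $-1<q<1$. On the polydisc
\[
\DD=\{y:\ B_r|y_r|\le n^{-19r_*}\text{ for }1\le r\le n-1\}
\]
the series $Z$ converges absolutely and has no zeros, and
\[
\big|\log|Z(y)|\big|\le\frac{32}{1-|q|}\sum_{r=1}^{n-1}n^{8r_*}B_r|y_r|.
\]
\end{theorem}

\subsubsection{Example}
Let $n=2$, and identify $(a,a^{-1})\in\TT$ with $a$. In our normalization the formula of \cite{RV86} reads
\[
\mathcal K(a,b,x)=\frac{(t;q)_\infty^3(qt;q)_\infty}{(t^2;q)_\infty^2}\cdot
\frac{\prod_{u\in\{a,b,x\}}(tu^2;q)_\infty(tu^{-2};q)_\infty}{\prod_{\pm,\pm,\pm}(t^{1/2}a^{\pm1}b^{\pm1}x^{\pm1};q)_\infty}.
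\]
Take $a=b=1$ and $x=-1$. The series \eqref{eq:K} begins
\[
1-\frac{8\,t^{1/2}(1-qt)}{(1+t)^2(1-q)}+\cdots,
\]
while its sum is at most $(-t^{1/2};q)_\infty^{-8}$ for $q\ge0$. As $q\to1$ the individual terms blow up, and the sum becomes exponentially small in $1/(1-q)$. So the factor $1/(1-|q|)$ in \eqref{eq:logbound} is needed. When $q$ is fixed and $n$ is large, the first term of \eqref{eq:K} dominates the rest. No such termwise estimate can be uniform in $q$, and this uniformity is the main difficulty.

\subsubsection{Connection with Stanley's conjecture}
Theorem \ref{thm:main} can be restated as a family of inequalities for the coefficients $c^\nu_{\lambda\mu}(q,t)$. Put
\[
\widehat c^{\,\nu}_{\lambda\mu}=c^\nu_{\lambda\mu}(q,t)\,\frac{P_\nu(\tau)}{P_\lambda(\tau)P_\mu(\tau)},\qquad \varphi_\nu(a)=\frac{P_\nu(a)}{P_\nu(\tau)}.
\]

\begin{proposition}\label{prop:schur}
Suppose that $t^n\le n^{-88}$. For all $a,b\in\TT$ the matrix
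\[
\Big(\sum_{\ell(\nu)\le n}\widehat c^{\,\nu}_{\lambda\mu^*}\,\varphi_\nu(a)\,\varphi_\nu(b)\Big)_{\lambda,\mu\in\Lambda}
\]
is positive definite.
\end{proposition}

This is the analogue, for Macdonald polynomials, of the Schur product property of fusion rings, \cite{LPW21}. It falls short of the conjectures of Stanley and Matveev. It does not determine the sign of an individual $c^\nu_{\lambda\mu}(q,t)$, and the Jack limit $t\to1$ at fixed $n$ lies outside its range. See section \ref{sec:connection} for the proof and for further comments.

\subsubsection{Proof outline of Theorem \ref{thm:zerofree}}
We write $P_\lambda$ as an average of $n!$ nonsymmetric polynomials. Then $Z$ becomes an average of $(n!)^3$ series $Z_\bw$. Adding a column to $\lambda$ acts on the nonsymmetric polynomials by a matrix whose entries are power series in the quantities $q^{\lambda_i-\lambda_j}$. This is the alcove walk recursion of Ram and Yip \cite{RY11}. In section \ref{sec:column} we show that this matrix has a small norm.

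The weight of $\lambda+\omega_r$ in $Z_\bw$ has one factor that blows up as $q\to1$, namely $(1-q^{m_r(\lambda)+1})^{-1}$. It cancels in two situations: when $Z_\bw$ is compared with its $q$-shift in $y_r$, and when it is compared with a neighbouring series $Z_{\bw'}$. Both differences are therefore small relative to $\max_\bw|Z_\bw|$, uniformly in $q$. So all the $Z_\bw$ are close to a single nonzero number, and their average cannot vanish. This is done in section \ref{sec:positivity}. The idea of controlling ratios of partition functions instead of the functions themselves comes from Dobrushin's method for lattice gases, \cite{Do96}, \cite{SS05}.

\section{Adding a column}\label{sec:column}

In this section and the next we assume that $t\le1-1/n$.

\subsection{Nonsymmetric Macdonald polynomials}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, let $X_i$ be multiplication by $x_i$, and let
\[
T_if=tf+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,(s_if-f).
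\]
The $T_i$ satisfy the braid relations, so $T_w$ is defined for $w\in S_n$. They also satisfy
\[
(T_i-t)(T_i+1)=0,\qquad T_iX_iT_i=tX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
We have $T_if=tf$ exactly when $s_if=f$. Since $\tau_{i+1}=t\tau_i$, every $f$ satisfies
\begin{equation}\label{eq:attau}
(T_if)(\tau)=t\,f(\tau).
\end{equation}
Put
\[
R_i(u)=T_i+\frac{1-t}{1-u},\qquad \Pi=X_1T_1T_2\cdots T_{n-1},\qquad S_w=t^{-\ell(w)}T_w.
\]
For a composition $\eta\in\mathbb Z_{\ge0}^n$ let
\[
k_i(\eta)=\#\{j<i:\eta_j\le\eta_i\}+\#\{j>i:\eta_j<\eta_i\}.
\]
Let $E_\eta$ be the nonsymmetric Macdonald polynomial in the convention of \cite{HHL08}. The coefficient of $x^\eta$ in $E_\eta$ is $1$, and $E_0=1$. We use the following standard facts, due to Cherednik, Knop, Macdonald and Sahi; see \cite[Section 2]{HHL08} and \cite[Chapter 5]{Mac03}.
\begin{enumerate}[(E1)]
\item If $\eta_i>\eta_{i+1}$, then $E_{s_i\eta}=R_i\big(q^{\eta_i-\eta_{i+1}}t^{k_i(\eta)-k_{i+1}(\eta)}\big)E_\eta$. If $\eta_i=\eta_{i+1}$, then $T_iE_\eta=tE_\eta$.
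\item $E_{(\eta_n+1,\eta_1,\dots,\eta_{n-1})}=t^{-k_n(\eta)}\,\Pi E_\eta$.
\item $\sum_wT_wE_\eta$ is a scalar multiple of $P_\lambda$, where $\lambda$ is the decreasing rearrangement of $\eta$.
\end{enumerate}
Fact (E2) combines the Knop-Sahi relation with the eigenvalue equation for the last Cherednik operator:
\begin{align*}
E_{(\eta_n+1,\eta_1,\dots,\eta_{n-1})}&=q^{\eta_n}x_1E_\eta(x_2,\dots,x_n,q^{-1}x_1),\\
E_\eta(x_2,\dots,x_n,q^{-1}x_1)&=q^{-\eta_n}t^{-k_n(\eta)}\,T_1\cdots T_{n-1}E_\eta.
\end{align*}
All denominators that arise have the form $1-q^kt^l$ with $k,l\ge1$. So (E1)--(E3) hold at our numerical values of $q$ and $t$.

\subsection{The recursion}
For $\lambda\in\Lambda$ and $i<j$ write
\[
F_\lambda=E_{(\lambda_n,\dots,\lambda_1)},\qquad z_{ij}(\lambda)=q^{\lambda_i-\lambda_j}.
\]

\begin{lemma}\label{lem:recursion}
Fix $r$. There is an operator $C_r(v)$, depending on variables $v_{ij}$ with $i\le r<j$, such that
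\[
F_{\lambda+\omega_r}=C_r\big(qz(\lambda)\big)F_\lambda\qquad\text{for all }\lambda\in\Lambda.
\]
It is a product of $d_r$ factors of the form $R_p(v_{ij}t^{j-i})$, one for each pair $i\le r<j$, followed on the right by $t^{-d_r-r(r-1)/2}\,\Pi^r$. Its leftmost factor is $R_{n-r}(v_{r,r+1}t)$.
\end{lemma}

\begin{proof}
Apply (E2) $r$ times, starting from $(\lambda_n,\dots,\lambda_1)$. At the $l$-th application the last entry is $\lambda_l$. It is preceded by $l-1$ larger entries and by $n-l$ entries that do not exceed it, so $k_n=n-l$. These numbers add up to $d_r+r(r-1)/2$. We arrive at
\[
(\lambda_r+1,\dots,\lambda_1+1,\lambda_n,\dots,\lambda_{r+1}),
\]
where the entry coming from $\lambda_i$ has $k=n-i$.

Now move the first $r$ entries past the other $n-r$ by a fixed sequence of $d_r$ adjacent transpositions. Each step exchanges some $\lambda_i+1$ with some smaller $\lambda_j$, where $i\le r<j$, and both entries keep their values of $k$. By (E1) the step contributes $R_p(q^{\lambda_i-\lambda_j+1}t^{j-i})$. The last step has $(i,j)=(r,r+1)$ and $p=n-r$.
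\end{proof}

By \eqref{eq:attau}, evaluation at $\tau$ turns $R_i(u)$ into $(1-tu)/(1-u)$ and $\Pi$ into $t^{(n-1)/2}$. Lemma \ref{lem:recursion} therefore gives
\begin{equation}\label{eq:Ftau}
F_\lambda(\tau)=t^{-d(\lambda)/2}\prod_{i<j}\frac{(qt^{j-i+1};q)_{\lambda_i-\lambda_j}}{(qt^{j-i};q)_{\lambda_i-\lambda_j}}.
\end{equation}
Define a probability distribution on $S_n$ by $\pi(w)=t^{\ell(w)}/\sum_{w'}t^{\ell(w')}$. Evaluating (E3) at $\tau$ determines the scalar there:
\begin{equation}\label{eq:average}
\sum_{w\in S_n}\pi(w)\,S_wF_\lambda=\frac{F_\lambda(\tau)}{P_\lambda(\tau)}\,P_\lambda.
\end{equation}

Write $C_r(v)=R_{n-r}(v_{r,r+1}t)\,C'_r(v)$. The quadratic relation gives $(T_i-t)R_i(u)=\frac{u-t}{1-u}(T_i-t)$. Hence
\begin{equation}\label{eq:defect}
(T_{n-r}-t)\,C_r(v)=-\frac{t\,(1-v_{r,r+1})}{1-v_{r,r+1}t}\,(T_{n-r}-t)\,C_r'(v).
\end{equation}

\begin{lemma}\label{lem:er}
If all $v_{ij}$ equal $1$, then $C_r(v)\cdot1=e_r$.
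\end{lemma}

\begin{proof}
If all $v_{ij}$ equal $q$, then $C_r(v)\cdot1=F_{\omega_r}$, and this expression is regular at $q=1$. We have $\Pi^r\cdot 1\in\mathbb C\,x_1\cdots x_r$, and the $T_i$ preserve the span of the squarefree monomials of degree $r$. So $F_{\omega_r}$ lies in that span. It is fixed by $s_i$ for $i\ne n-r$ by (E1), and at $q=1$ it is also fixed by $s_{n-r}$ by \eqref{eq:defect}. The coefficient of $x_{n-r+1}\cdots x_n$ is $1$, so at $q=1$ it equals $e_r$.
\end{proof}

\subsection{Nonnegative matrices}
We now describe how the factors of $C_r$ act on the vector $\big((S_wf)(x)\big)_{w\in S_n}$.

\begin{lemma}\label{lem:matrices}
For $w\in S_n$,
\[
S_wR_i(u)=\begin{cases}
t\,S_{ws_i}+\dfrac{1-t}{1-u}\,S_w&\text{if }\ell(ws_i)>\ell(w),\\[3mm]
S_{ws_i}+\dfrac{(1-t)u}{1-u}\,S_w&\text{if }\ell(ws_i)<\ell(w).
\end{cases}
\]
Also $S_w\Pi=t^{e}X_{w(1)}S_{w\gamma}$ for some integer $e$, where $\gamma=s_1\cdots s_{n-1}$.
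\end{lemma}

\begin{proof}
The first formula is the multiplication rule of the Hecke algebra. For the second let $j=w(1)$. Then $T_w=T_{j-1}\cdots T_1T_u$ with $u\in\langle s_2,\dots,s_{n-1}\rangle$. The operator $T_u$ commutes with $X_1$. By the braid relations,
\[
T_uT_1\cdots T_{n-1}=T_1\cdots T_{n-1}T_{u'},\qquad u'=\gamma^{-1}u\gamma\in\langle s_1,\dots,s_{n-2}\rangle.
\]
Moreover $T_{j-1}\cdots T_1X_1=t^{j-1}X_jT_{j-1}^{-1}\cdots T_1^{-1}$. Thus
\[
T_w\Pi=t^{j-1}X_jT_j\cdots T_{n-1}T_{u'}=t^{j-1}X_jT_{w\gamma}.\qedhere
\]
\end{proof}

\subsection{Norm estimates}
Set
\[
\varrho=1+\frac1{4n^3},\qquad\theta=1+\frac1{n^2}.
\]
Since $1-t\ge1/n$, for every $d\ge1$ we have $\varrho-1\le(1-t^d)/(4n^2)$. It follows that
\begin{equation}\label{eq:theta}
1-\varrho t^d\ge\Big(1-\frac1{4n^2}\Big)(1-t^d),\qquad
\frac{\varrho}{1-\varrho t^d}\le\frac{\theta}{1-t^d}.
\end{equation}
Note also that $\theta\le5/4$, and that $\theta^{d_r}\le2$ because $d_r\le n^2/4$.

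For a power series $f=\sum_\kappa f_\kappa z^\kappa$ in independent variables $z_{ij}$, $i<j$, define
\[
\|f\|=\sum_\kappa|f_\kappa|\,\varrho^{|\kappa|},
\]
where $|\kappa|$ is the total degree. This norm is submultiplicative, and it does not increase when $z$ is replaced by $qz$. If $\|f\|<\infty$, then $f(z(\lambda))$ is defined and $|f(z(\lambda))|\le\|f\|$.

\begin{lemma}\label{lem:transfer}
Fix $a\in(\mathbb C^*)^n$, $r$ and $w$, and put $s=s_{n-r}$.
\begin{enumerate}[(1)]
\item There are power series $A_{w'}$, $w'\in S_n$, with $\sum_{w'}\|A_{w'}\|\le2\,e_r(|a|)$, such that for all $\lambda\in\Lambda$
\[
(S_wF_{\lambda+\omega_r})(a)=\sum_{w'}A_{w'}(z(\lambda))\,(S_{w'}F_\lambda)(a).
\]
\item Suppose $\ell(ws)>\ell(w)$. There are power series $D_{w'}$ with $\sum_{w'}\|D_{w'}\|\le5n\,e_r(|a|)$, such that for all $\lambda\in\Lambda$
\[
\big((S_{ws}-S_w)F_{\lambda+\omega_r}\big)(a)=\big(1-q^{m_r(\lambda)+1}\big)\sum_{w'}D_{w'}(z(\lambda))\,(S_{w'}F_\lambda)(a).
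\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying out the formulas of lemma \ref{lem:matrices}, we get
\[
S_wC_r(v)=\sum_{w'}\mathsf C_{w,w'}(v;X)\,S_{w'},\qquad S_wC'_r(v)=\sum_{w'}\mathsf C'_{w,w'}(v;X)\,S_{w'}.
\]
All entries of $\mathsf C$ and $\mathsf C'$ are polynomials in $X$ and power series in $v$, with nonnegative coefficients.

Apply the first identity to the constant function $1$, with all $v_{ij}=1$. Each $S_{w'}$ fixes symmetric polynomials, so lemma \ref{lem:er} gives
\begin{equation}\label{eq:rowsum}
\sum_{w'}\mathsf C_{w,w'}(1;|a|)=e_r(|a|)\qquad\text{for every }w.
\end{equation}
The matrix $\mathsf C(1;|a|)$ is the matrix of $R_{n-r}(t)$ times $\mathsf C'(1;|a|)$. The diagonal entries of the former are $1$ or $t$, and all entries are nonnegative. So every row sum of $\mathsf C'(1;|a|)$ is at most $e_r(|a|)/t$.

By \eqref{eq:theta}, changing $v_{ij}$ from $1$ to $\varrho$ multiplies each entry of the matrix of $R_p(v_{ij}t^{j-i})$ by at most $\theta$. There are at most $d_r$ such factors, and $\theta^{d_r}\le2$. Using nonnegativity of the coefficients, we obtain for every $w$
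\[
\sum_{w'}\|\mathsf C_{w,w'}(qz;a)\|\le2\,e_r(|a|),\qquad
\sum_{w'}\|\mathsf C'_{w,w'}(qz;a)\|\le\frac{2\,e_r(|a|)}{t}.
\]
Part (1) follows with $A_{w'}=\mathsf C_{w,w'}(qz;a)$.

In part (2) we have $S_{ws}-S_w=t^{-1}S_w(T_{n-r}-t)$. By \eqref{eq:defect} we may take
\[
D_{w'}=-\frac{t}{1-qt\,z_{r,r+1}}\Big(\mathsf C'_{ws,w'}(qz;a)-\mathsf C'_{w,w'}(qz;a)\Big).
\]
The sum of the norms is at most $4e_r(|a|)/(1-\varrho t)$. By \eqref{eq:theta}, $1-\varrho t\ge15/(16n)$, and the bound follows.
\end{proof}

\subsection{The weights}
Define
\[
g_\lambda=t^{-d(\lambda)/2}\,\frac{P_\lambda(\tau)^2}{h_\lambda\,F_\lambda(\tau)^3}.
\]
By proposition \ref{prop:norm} and \eqref{eq:Ftau}, with $d=j-i$ and $m=\lambda_i-\lambda_j$,
\begin{equation}\label{eq:g}
g_\lambda=\prod_{i<j}\frac{(t^{d+1};q)_m\,(qt^d;q)_m^4}{(t^d;q)_m\,(qt^{d-1};q)_m\,(qt^{d+1};q)_m^3}.
\end{equation}
For fixed $n,q,t$ these numbers are bounded, since each Pochhammer symbol tends to a nonzero limit as $m\to\infty$.

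\begin{lemma}\label{lem:weights}
There is a power series $G_r$ with $\|G_r\|\le n^{8r_*}$ such that for all $\lambda\in\Lambda$
\[
\big(1-q^{m_r(\lambda)+1}\big)\,g_{\lambda+\omega_r}=G_r(z(\lambda))\,g_\lambda.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g}, with $d=j-i$ and $z=z_{ij}(\lambda)$,
\[
\frac{g_{\lambda+\omega_r}}{g_\lambda}=\prod_{i\le r<j}\frac{1-zt^{d+1}}{1-zt^d}\cdot\Big(\frac{1-qzt^d}{1-qzt^{d+1}}\Big)^3\cdot\frac{1-qzt^d}{1-qzt^{d-1}}.
\]
Only the pair $(r,r+1)$ has $d=1$, and its last denominator is $1-q^{m_r(\lambda)+1}$. Let $G_r$ be the product with this denominator omitted.

For $k\ge1$ and $\xi\in\{z,qz\}$ we have
\[
\frac{1-\xi t^{k+1}}{1-\xi t^k}=1+\frac{(1-t)\xi t^k}{1-\xi t^k},\qquad
\frac{1-\xi t^{k}}{1-\xi t^{k+1}}=1-\frac{(1-t)\xi t^k}{1-\xi t^{k+1}}.
\]
Both series have norm at most $1+\theta/k$, by \eqref{eq:theta} and the inequality $1-t^k\ge k(1-t)t^k$. So each of the first four fractions attached to a pair has norm at most $1+\theta/d$. For $d\ge2$ the last fraction has norm at most $1+\theta/(d-1)\le1+2\theta/d$. The same final bound holds for the remaining numerator when $d=1$. By Bernoulli's inequality a pair contributes at most
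\[
(1+\theta/d)^4(1+2\theta/d)\le(1+1/d)^{6\theta}\le(1+1/d)^8.
\]
Group the pairs by $i$ if $r\le n-r$, and by $j$ otherwise. There are $r_*$ groups, and within a group the values of $d$ are distinct. Each group contributes at most $\prod_{d=1}^{n-1}(1+1/d)^8=n^8$.
\end{proof}

\section{Proving positivity}\label{sec:positivity}

\subsection{A vector of series}
Fix $a^{(1)},a^{(2)},a^{(3)}\in(\mathbb C^*)^n$. For $\bw=(w_1,w_2,w_3)\in S_n^3$ put
\[
\Phi_\bw(\lambda)=\prod_{k=1}^3(S_{w_k}F_\lambda)(a^{(k)}),\qquad
Z_\bw(y)=\sum_{\lambda\in\Lambda}y^\lambda g_\lambda\Phi_\bw(\lambda),\qquad
M(y)=\max_\bw|Z_\bw(y)|.
\]
Lemma \ref{lem:transfer}(1) and induction give
\begin{equation}\label{eq:growth}
|\Phi_\bw(\lambda)|\le\prod_r(8B_r)^{m_r(\lambda)}.
\end{equation}
On $\DD$ we have $8B_r|y_r|\le8n^{-19}<1$, and $g_\lambda$ is bounded. So all $Z_\bw$ converge absolutely and uniformly on $\DD$. The function $M$ is continuous there, and $M(0)=1$. By \eqref{eq:average} and the definition of $g_\lambda$,
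\begin{equation}\label{eq:Zaverage}
Z(y)=\sum_\bw\pi(w_1)\pi(w_2)\pi(w_3)\,Z_\bw(y).
\end{equation}

Let $Q_r$ be the map of $\DD$ that multiplies $y_r$ by $q$. Then
\begin{equation}\label{eq:shift}
z_{ij}(\lambda)\,y^\lambda=(Q_iQ_{i+1}\cdots Q_{j-1}y)^\lambda.
\end{equation}
Set $\delta=1/(8n^4)$, so that $(1+\delta)^{n-1}\le\varrho$. Call $\sigma\in[0,1]$ \emph{good} if
\[
M(Q_ry)\le(1+\delta)\,M(y)\qquad\text{for all }y\in\sigma\DD\text{ and all }r.
\]

\subsection{Two estimates}

\begin{lemma}\label{lem:two}
Let $\sigma$ be good and $y\in\sigma\DD$. Put $\varepsilon_r=n^{8r_*}B_r|y_r|$, so that $\varepsilon_r\le n^{-11}$.
\begin{enumerate}[(1)]
\item For all $\bw$ and $r$, \ $|Z_\bw(y)-Z_\bw(Q_ry)|\le8\,\varepsilon_r\,M(y)$.
\item If $\bw'$ is obtained from $\bw$ by multiplying one component on the right by $s_{n-r}$, then $|Z_{\bw'}(y)-Z_\bw(y)|\le20n\,\varepsilon_r\,M(y)$.
\end{enumerate}
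\end{lemma}

\begin{proof}
Let $f$ be a power series of finite norm. By \eqref{eq:shift}, a monomial $z^\kappa$ acts on $Z_\bw$ by at most $(n-1)|\kappa|$ of the shifts $Q_r$. These shifts preserve $\sigma\DD$, and together they increase $M$ by a factor of at most $\varrho^{|\kappa|}$. Expanding $f$ and using absolute convergence, we get for every $\bw$
\begin{equation}\label{eq:key}
\Big|\sum_\lambda y^\lambda g_\lambda\,f(z(\lambda))\,\Phi_\bw(\lambda)\Big|\le\|f\|\,M(y).
\end{equation}

(1) The difference equals $\sum_\lambda(1-q^{m_r(\lambda)})\,y^\lambda g_\lambda\Phi_\bw(\lambda)$. The terms with $m_r(\lambda)=0$ vanish. In the others replace $\lambda$ by $\lambda+\omega_r$ and use lemma \ref{lem:weights}. This gives
\[
Z_\bw(y)-Z_\bw(Q_ry)=y_r\sum_\lambda y^\lambda g_\lambda\,G_r(z(\lambda))\,\Phi_\bw(\lambda+\omega_r).
\]
Apply lemma \ref{lem:transfer}(1) to each of the three factors of $\Phi_\bw(\lambda+\omega_r)$. By \eqref{eq:key}, the absolute value of the result is at most $|y_r|\cdot n^{8r_*}\cdot8B_r\cdot M(y)$.

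(2) By symmetry we may assume that $\bw'=(w_1s,w_2,w_3)$, where $s=s_{n-r}$ and $\ell(w_1s)>\ell(w_1)$. If $m_r(\lambda)=0$, then $T_{n-r}F_\lambda=tF_\lambda$ by (E1), so $\Phi_{\bw'}(\lambda)=\Phi_\bw(\lambda)$. Hence
\[
Z_{\bw'}(y)-Z_\bw(y)=y_r\sum_\lambda y^\lambda g_{\lambda+\omega_r}\,\big((S_{w_1s}-S_{w_1})F_{\lambda+\omega_r}\big)(a^{(1)})\prod_{k=2}^3(S_{w_k}F_{\lambda+\omega_r})(a^{(k)}).
\]
Apply lemma \ref{lem:transfer}(2) to the first factor and lemma \ref{lem:transfer}(1) to the other two. The first supplies $1-q^{m_r(\lambda)+1}$, which turns $g_{\lambda+\omega_r}$ into $G_r(z(\lambda))g_\lambda$. By \eqref{eq:key}, the absolute value of the result is at most $|y_r|\cdot n^{8r_*}\cdot20nB_r\cdot M(y)$.
\end{proof}

\subsection{The zero-free region}

\begin{lemma}\label{lem:good}
The value $\sigma=1$ is good, and $M>0$ on $\DD$.
\end{lemma}

\begin{proof}
The good values form an interval containing $0$. It is closed because $M$ is continuous. Let $\sigma$ be its right endpoint.

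Suppose that $M(y)=0$ for some $y\in\sigma\DD$. Then $M$ vanishes at all the points $(Q_1\cdots Q_{n-1})^ky=q^ky$. They tend to $0$, which contradicts $M(0)=1$. So $M>0$ on $\sigma\DD$.

Since $n\ge2$, we have $8n^{-11}\le\delta/2$. Lemma \ref{lem:two}(1) then gives $M(Q_ry)\le(1+\delta/2)M(y)$ on $\sigma\DD$. If $\sigma<1$, compactness and continuity would make a slightly larger value good. Hence $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zerofree}]
Convergence follows from \eqref{eq:average} and \eqref{eq:growth}. Let $y\in\DD$. Any two elements of $S_n^3$ are joined by at most $3n(n-1)/2$ steps of the kind in lemma \ref{lem:two}(2). So for all $\bw$ and $\bw'$,
\[
|Z_{\bw'}(y)-Z_\bw(y)|\le\frac{3n^2}{2}\cdot20n^{-10}\,M(y)\le\frac12M(y).
\]
Choose $\bw$ with $|Z_\bw(y)|=M(y)$. By \eqref{eq:Zaverage}, $Z(y)$ is a convex combination of the numbers $Z_{\bw'}(y)$. Therefore
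\[
|Z(y)|\ge\tfrac12M(y)>0.
\]

Averaging lemma \ref{lem:two}(1) over $\bw$ now gives $|Z(y)-Z(Q_ry)|\le16\,\varepsilon_r|Z(y)|$. Since $16\,\varepsilon_r\le1/2$,
\[
\big|\log|Z(y)|-\log|Z(Q_ry)|\big|\le32\,n^{8r_*}B_r|y_r|.
\]
Apply $Q_1,\dots,Q_{n-1}$ cyclically. The point tends to $0$, where $Z=1$, and each round multiplies $|y_r|$ by $|q|$. Summing the geometric series gives the stated bound.
\end{proof}

\subsection{The torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $t^n\le1/4\le(1-1/n)^n$, so $t\le1-1/n$. Take $(a^{(1)},a^{(2)},a^{(3)})=(a,b,x)\in\TT^3$. Then $B_r=\binom nr^3\le n^{3r_*}$. Put $y^\circ_r=t^{d_r/2}$. Since $d_r\ge r_*n/2$,
\[
B_ry^\circ_r\le\big(n^3t^{n/4}\big)^{r_*}\le n^{-19r_*}.
\]
So $y^\circ\in\DD$ and $\mathcal K(a,b,x)=Z(y^\circ)$. The bound \eqref{eq:growth} does not depend on the three points, so \eqref{eq:K} converges uniformly on $\TT^3$.

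For $0\le\sigma\le1$, the value $Z(\sigma y^\circ)$ is the series \eqref{eq:K} with its $\lambda$-th term multiplied by $\sigma^{\lambda_1}$. The involution $\lambda\mapsto\lambda^*$ preserves $\lambda_1$, $h_\lambda$ and $P_\lambda(\tau)$, and it conjugates the values of $P_\lambda$ on $\TT$. Hence $Z(\sigma y^\circ)$ is real. It is continuous in $\sigma$, equals $1$ at $\sigma=0$, and has no zeros by theorem \ref{thm:zerofree}. Therefore $\mathcal K(a,b,x)>0$.

Integrating termwise and using proposition \ref{prop:norm}, we get
\[
\int_\TT P_\lambda(x)\,\mathcal K(a,b,\bar x)\,d\mm(x)=\frac{P_\lambda(a)P_\lambda(b)}{P_\lambda(\tau)}.
\]
This is \eqref{eq:productgeneral}, and the case $\lambda=0$ shows that the total mass is $1$.

Finally, $n^{11}t^{n/4}\le1/2$, and each value of $r_*$ occurs at most twice. So
\[
\sum_rn^{8r_*}B_ry^\circ_r\le\sum_r\big(n^{11}t^{n/4}\big)^{r_*}\le4\,n^{11}t^{n/4},
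\]
and \eqref{eq:logbound} follows from theorem \ref{thm:zerofree}.
\end{proof}

\section{Connection with Stanley's conjecture}\label{sec:connection}

\begin{proof}[Proof of Proposition \ref{prop:schur}]
For $x\in\TT$, the definition of $\widehat c$ gives
\[
\sum_\nu\widehat c^{\,\nu}_{\lambda\mu^*}\,\varphi_\nu(x)=\varphi_\lambda(x)\,\overline{\varphi_\mu(x)}.
\]
Adding a column of height $n$ to $\nu$ does not change $\varphi_\nu$ on $\TT$. So \eqref{eq:productgeneral} holds for all $\nu$ with at most $n$ rows. Integrating the last identity against $\sigma_{a,b}$, we find that the $(\lambda,\mu)$ entry of our matrix is
\[
\int_\TT\varphi_\lambda(x)\,\overline{\varphi_\mu(x)}\,\mathcal K(a,b,\bar x)\,d\mm(x).
\]
This is the Gram matrix of linearly independent polynomials for a positive measure of full support.
\end{proof}

The same product formula contains the coefficients $c^\nu_{\lambda\mu}(q,t)$. Let $0<q<1$, put $x_\lambda=(q^{\lambda_1}t^{n-1},\dots,q^{\lambda_n})$, and let $\widetilde P_\kappa=P_\kappa/P_\kappa(x_0)$. The evaluation symmetry \cite[VI.(6.6)]{Mac95} states that $\widetilde P_\kappa(x_\lambda)=\widetilde P_\lambda(x_\kappa)$. Evaluating $P_\lambda P_\mu$ at $x_\kappa$ therefore gives
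\[
\widetilde P_\kappa(x_\lambda)\,\widetilde P_\kappa(x_\mu)=\sum_\nu\widehat c^{\,\nu}_{\lambda\mu}\,\widetilde P_\kappa(x_\nu)\qquad\text{for all }\kappa.
\]
So Matveev's conjecture asserts that the product formula is positive at the points $x_\lambda$. Up to a scalar, $x_0$ is a rearrangement of $\tau$. Our method reaches points strictly between $\TT$ and $\tau$.

\begin{proposition}
Fix $t\in(0,1)$ and $\alpha,\beta\ge0$ with $\alpha+\beta<1$. For all large $n$ and all $q\in(-1,1)$, formula \eqref{eq:productgeneral} holds at $a=(\tau_i^\alpha)_i$ and $b=(\tau_i^\beta)_i$ with a probability measure on $\TT$.
\end{proposition}

\begin{proof}
We have $e_r(a)\le\binom nrt^{-\alpha d_r/2}$, and similarly for $b$. With the third point in $\TT$, this gives
\[
B_rt^{d_r/2}\le\big(n^3t^{(1-\alpha-\beta)n/4}\big)^{r_*},
\]
which is at most $n^{-19r_*}$ for large $n$. The point $a^{-1}$ is a rearrangement of $a$, so $P_{\lambda^*}(a)=P_\lambda(a)$ is real, and the same holds for $b$. The proof of theorem \ref{thm:main} now applies unchanged.
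\end{proof}

At $\tau$ itself we have $e_r(\tau)\ge t^{-d_r/2}$, so the hypothesis of theorem \ref{thm:zerofree} fails. The argument therefore stops before the points $x_\lambda$, and the sign of $c^\nu_{\lambda\mu}(q,t)$ in general remains open.

\end{document}
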